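\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\s}{\mathsf{Sp}}
\newcommand{\T}{\mathsf{S}_\ast}
\newcommand{\Si}{\Sigma^\infty_C}
\newcommand{\Om}{\Omega^\infty_C}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\SymSeq}{\mathsf{SymSeq}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\RComod}{\mathsf{RComod}}
\newcommand{\Indecom}{\mathsf{Indecom}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\CoEnd}{\mathsf{CoEnd}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\lie}{\mathsf{lie}}
\newcommand{\pd}{\mathsf{dp}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}[1]{\mathbb{#1}}

\newtheorem{thm}{Theorem}[subsection]
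\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title[Unstable $1$-semiadditivity as compactness]{Unstable $1$-semiadditivity as compactness of Goodwillie derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malin showed that two unstable forms of $1$-semiadditivity decide whether right modules, or divided power right modules, classify Goodwillie towers of functors $C\to\s(C)$. He assumes that $\s(C)$ is a localization of spectra and that the derivatives of the identity are dualizable. We prove both classification theorems for every pointed compactly generated $C$, every compactly generated stable target, and each degree separately. The divided power condition becomes a compactness property which can be tested on generators and which forces dualizability. When $\s(C)$ is the category of spectra, it is equivalent to properness of the bare categories of $n$-excisive functors. In that case we describe the categories satisfying it through monads on pointed spaces, and we determine exactly which characters their operads can have.
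\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tate construction of an action of a finite group $G$ is the cofiber $X^{tG}$ of the norm $X_{hG}\to X^{hG}$, and a stable $\infty$-category in which it always vanishes is called $1$-semiadditive. By work of McCarthy and Kuhn \cite{McCarthy,Kuhn}, Tate constructions are what glues together the layers of a Goodwillie tower in the stable setting. For an unstable source $C$, the derivatives of a functor form a right module over $\partial_\ast\Id_C$ \cite{AC11,BB24}. One asks whether this module, perhaps with divided powers, recovers the tower. For pointed spaces, Arone--Ching showed that divided powers suffice \cite{AC15,AC16}.

Malin found the obstructions for a large class of $C$ \cite[Theorems 1.1.6, 1.1.7]{Malin}. Assume that $\s(C)$ is a Bousfield localization $L\s$ and that $\partial_\ast\Id_C$ is levelwise dualizable. Then right modules classify the towers of functors $C\to L\s$ exactly when $L\s$ is $1$-semiadditive. Divided power right modules do so exactly when
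\[
(X\wedge\partial_k(L\Sigma^\infty\Map(c,-))^\vee)^{t\Sigma_k}\simeq\ast
\]
for all $k$, all $X\in L\s^{B\Sigma_k}$ and all compact $c$. Blans--Blom have since identified Malin's operad with their $\partial_\ast\Id_C$ and extended his product rule \cite{BB26}. To our knowledge, the two classification theorems have not been extended.

Now let $C$ be any pointed compactly generated category and $D$ any compactly generated stable category. The $k$th derivative of a functor $C\to D$ lies in the category $\SymSeq_k$ of symmetric multilinear functors $\s(C)^{\times k}\to D$. We call $(C,D)$ \textit{infinitesimally $1$-semiadditive through degree $n$} if
\[
M(\Si c,\dots,\Si c)^{t\Sigma_k}\simeq\ast
\]
for all $k\le n$, $M\in\SymSeq_k$ and compact $c\in C$. We call it \textit{differentially $1$-semiadditive through degree $n$} if
\[
\partial_k(\Sigma^\infty\Map(c,-)\wedge d)\ \text{ is a compact object of }\SymSeq_k
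\]
for all $k\le n$ and all compact $c\in C$, $d\in D$. We omit the degree when the condition holds for all $n$, and we omit $D$ when $D=\s(C)$. In Malin's setting these are his conditions. The following examples motivate the extension.
\begin{enumerate}
\item Diagrams of pointed spaces, such as genuine $G$-spaces, are differentially $1$-semiadditive. Their stabilizations are rarely localizations of $\s$.
\item Algebras over a reduced rational operad with infinitely many independent binary operations are infinitesimally, but not differentially, $1$-semiadditive.
\item Algebras over an operad in pointed spaces can be differentially $1$-semiadditive through any prescribed degree and no further.
\end{enumerate}

\subsection{Main results}
Write $\Poly_n$ for the category of reduced finitary $n$-excisive functors $C\to D$. The comodules and divided power modules below are defined in Section \ref{sec:comodules}, where we also compare them with Malin's. Our first theorem is proved as Theorem \ref{thm:dp}.

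\begin{thm}\label{intro:dp}
For any $C$, $D$ and $n$, the following are equivalent:
\begin{enumerate}
\item $(C,D)$ is differentially $1$-semiadditive through degree $n$.
\item The defining condition holds for a set of objects $c$ whose suspension spectra generate $\s(C)$.
\item The inclusions $\Poly_k\subset\Poly_n$ preserve compact objects.
\item Right comodules of cross-effects classify $\Poly_n$.
\item Divided power right module structures on the derivatives classify $\Poly_n$.
\item Coalgebra structures on the derivatives over some colimit preserving comonad classify $\Poly_n$.
\end{enumerate}
If $D=\s(C)=L\s$ and these hold for all $n$, then $\partial_\ast\Id_C$ is levelwise dualizable.
\end{thm}

The equivalence of (4) and (5) was expected in \cite[\S3.3]{Malin}; for pointed spaces, (4) is the theorem of Dwyer--Rezk recorded in \cite{AC16}. We also confirm two other expectations from \cite[\S2.2, \S4.2]{Malin}. Indecomposables are comonadic on bounded comodules, and the divided power comonad maps to the Arone--Ching comonad.

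The theorem for ordinary right modules has a dual form (Theorem \ref{thm:rmod} and Proposition \ref{prop:primes}).

\begin{thm}\label{intro:rmod}
For any $C$, $D$ and $n$, the following are equivalent:
\begin{enumerate}
\item $(C,D)$ is infinitesimally $1$-semiadditive through degree $n$.
\item The approximations $P_k:\Poly_n\to\Poly_k$ preserve limits.
\item Right $\partial_\ast\Id_C$-module structures on the derivatives classify $\Poly_n$.
\item There is a degree preserving equivalence between $\Poly_n$ and the $n$-truncated right modules over some reduced operad.
\end{enumerate}
If $D=\s(C)=L\s$, these hold exactly when $(-)^{tC_p}$ vanishes on $L\s^{BC_p}$ for all primes $p\le n$.
\end{thm}

The last sentence is false for a general stabilization. In Proposition \ref{prop:example} we use Morava $E$-theory to find a ring spectrum $R$ with $R^{tC_2}\not\simeq\ast$ such that every quadratic endofunctor of $\Mod_R$ splits.

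The abstract equivalences in \cite{Malin} are required to be symmetric monoidal, and those above to preserve degree. Over the sphere we can drop all compatibility (Theorem \ref{thm:bare}). A compactly generated stable category is \textit{proper} if mapping spectra between its compact objects are finite.

\begin{thm}\label{intro:bare}
If $D=\s(C)=\s$, the following are equivalent:
\begin{enumerate}
\item $C$ is differentially $1$-semiadditive.
\item Each $\Poly_n$ is proper.
\item Each $\Poly_n$ is equivalent, as a category, to the $n$-truncated divided power right modules over a reduced levelwise finite operad.
\item Each $\Poly_n$ is equivalent, as a category, to the $n$-truncated ordinary right modules over a reduced levelwise finite operad.
\end{enumerate}
\end{thm}

Malin asks which operads arise from differentially $1$-semiadditive categories \cite[\S4.2]{Malin}. For $\s(C)=\s$ we describe the categories and determine the characters of the operads (Theorems \ref{thm:monads} and \ref{thm:characters}).

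\begin{thm}\label{intro:operads}
Up to polynomial equivalence, the differentially $1$-semiadditive categories with stabilization $\s$ are the categories $\Alg_T(\T)$, where $T$ is a reduced finitary monad whose unit is a $P_1$-equivalence and each $\partial_k(\Sigma^\infty T)$ is compact in $\s^{B\Sigma_k}$.

A sequence $(a_n)$ is the sequence of Euler characteristics of $\partial_n\Id_C$ for such a category if and only if
\[
\exp\Big(\sum_{n\ge1}a_n\frac{x^n}{n!}\Big)\in 1+x+x^2\,\bb{Z}[[x]].
\]
The Lefschetz number of a permutation on $\partial_n\Id_C$ is $\mu(r)r^{m-1}a_m$ if it consists of $m$ cycles of the same length $r$, and is zero otherwise.
\end{thm}

Three things are left open. We do not know whether infinitesimal $1$-semiadditivity in \textit{all} degrees forces a general $\s(C)$ to be $1$-semiadditive. We prove Theorem \ref{intro:bare} only over the sphere. And we do not characterize the operads of Theorem \ref{intro:operads} by a condition on the operad structure alone.

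\subsection{Conventions}
Categories are $\infty$-categories, and $\T$ is the category of pointed spaces. Throughout, $C$ and $D$ are as above, a superscript $\omega$ denotes compact objects, and $R_c=\Map(c,-)$. Functors out of $C$ are reduced and finitary unless we say otherwise. Nothing is lost by this, since the value at $\ast$ splits off in a stable target. We identify such functors with their restrictions to $C^\omega$, where their limits are computed pointwise.

We write $D(-,-)$ and $\nat(-,-)$ for mapping spectra, and $\wedge$ for the tensoring over spectra. A set of objects \textit{generates} a stable category if it does so under colimits and shifts. If the objects are compact, their thick closure is then the subcategory of all compact objects. The symbol $L\s$ denotes a compactly generated Bousfield localization of $\s$. Operads are reduced, symmetric sequences start in arity $1$, and a superscript $\le n$ denotes objects which vanish above arity $n$.

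\section{Polynomial functors and right comodules}

We first give two sets of generators for $\Poly_n$. One consists of compact objects and the other of homogeneous ones. The divided power classification will hold exactly when they have the same thick closure.

\subsection{Generators for polynomial functors}
Let $\SymSeq_k$ be the category of symmetric functors $\s(C)^{\times k}\to D$ which preserve colimits in each variable, and put $\SymSeq^{\le n}=\prod_{k=1}^n\SymSeq_k$. If $D=\s(C)=L\s$, then $\SymSeq_k=L\s^{B\Sigma_k}$. For $M\in\SymSeq_k$ and $c\in C^\omega$, put
\[
H(M)(c)=M(\Si c,\dots,\Si c)_{h\Sigma_k},\qquad \widehat H(M)(c)=M(\Si c,\dots,\Si c)^{h\Sigma_k}.
\]
We use the following facts from \cite{Goodwillie} and \cite[\S6.1]{HA}.
\begin{itemize}
\item $\Poly_n$ is closed under limits and colimits. Its inclusion has a left adjoint $P_n$, which commutes with colimits.
\item $H$ is an equivalence from $\SymSeq_k$ to the $k$-homogeneous functors, and the $k$th layer of $F$ is $D_kF=H(\partial_kF)$.
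\item $\partial_kF$ is the multilinearized $k$th cross-effect. If $F\in\Poly_k$, then $\partial_kF(\Si c_1,\dots,\Si c_k)$ is the cross-effect itself, a natural summand of $F(c_1\vee\dots\vee c_k)$.
\end{itemize}
There are no nonzero maps from $H(M)$ to $\Poly_{k-1}$. Hence
\begin{equation}\label{eq:top}
\nat(H(M),F)\simeq\SymSeq_k(M,\partial_kF)\qquad\text{for }F\in\Poly_k.
\end{equation}
In particular, $H(M)$ is compact in $\Poly_k$ whenever $M$ is compact.

\begin{definition}
For $c\in C^\omega$ and $d\in D^\omega$, let $Y_{c,d}=\Sigma^\infty R_c\wedge d$. An \textit{elementary functor of degree $k$} is one of the form
\[
x\mapsto\s(C)(e_1,\Si x)\wedge\dots\wedge\s(C)(e_k,\Si x)\wedge d
\]
with $e_i\in\s(C)^\omega$ and $d\in D^\omega$. Let $\cE_n\subset\Poly_n$ be the thick closure of the elementary functors of degree at most $n$.
\end{definition}

\begin{lem}\label{lem:generators}\
\begin{enumerate}
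\item The elementary functors of degree at most $n$ generate $\Poly_n$, and those of degree $k$ are compact in $\Poly_k$.
\item A functor $F\in\Poly_n$ lies in $\cE_n$ if and only if every $\partial_kF$ is compact.
\item Let $\cG\subset C^\omega$ be such that $\Si\cG$ generates $\s(C)$. The functors $P_nY_{c,d}$, with $c$ a finite wedge of objects of $\cG$ and $d\in D^\omega$, are compact generators of $\Poly_n$.
\end{enumerate}
\end{lem}
\begin{proof}
An elementary functor of degree $k$ is $H(M)$, where $M$ is induced from the trivial subgroup of $\Sigma_k$ and corepresents $M'\mapsto D(d,M'(e_1,\dots,e_k))$. These $M$ are compact generators of $\SymSeq_k$. Since a polynomial functor is a finite extension of its layers, (1) and (2) follow.

For (3), the Yoneda lemma gives $\nat(P_nY_{c,d},F)\simeq D(d,F(c))$ for $F\in\Poly_n$, which proves compactness. Suppose $F\in\Poly_k$ vanishes on finite wedges of objects of $\cG$. Then $\partial_kF$ vanishes on $(\Si\cG)^{\times k}$, so it is zero and $F\in\Poly_{k-1}$. By induction $F\simeq\ast$.
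\end{proof}

Generators of the third kind are used for $C=\s$ in \cite{ABHS}. The next lemma is known for $D=L\s$ \cite[\S3.1]{Malin}.

\begin{lem}\label{lem:smash}
For $W:C\to\s$ and $G:C\to D$, the map $P_n(W\wedge G)\to P_n(W\wedge P_nG)$ is an equivalence.
\end{lem}
\begin{proof}
Work with all functors on $C^\omega$, reduced or not. It suffices to show that the right adjoint of $W\wedge-$ preserves $n$-excisive functors. The $W$ with this property are closed under colimits and shifts, so we may take $W=\Sigma^\infty_+R_c$. Since $R_c\times R_x\simeq R_{c\vee x}$, the right adjoint is then $F\mapsto F(c\vee-)$. This preserves $n$-excisive functors because $c\vee-$ preserves pushouts.
\end{proof}

The following adjunction is a variant of those in \cite{AC15} and \cite[Appendix B]{BB26}.

\begin{lem}\label{lem:cohomogeneous}
For $F:C\to D$ and $M\in\SymSeq_k$, there is a natural equivalence
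\[
\nat(F,\widehat H(M))\simeq\SymSeq_k(\partial_k(F\Om),M).
\]
\end{lem}
\begin{proof}
Let $G$ be the finitary functor on $\s(C)$ given by $M(e,\dots,e)^{h\Sigma_k}$ on compact objects $e$. Then $\widehat H(M)=G\Si$. The adjunction $(\Si,\Om)$ consists of finitary functors, so $\nat(F,G\Si)\simeq\nat(F\Om,G)$. On $\s(C)^\omega$ the diagonal is left adjoint to $\oplus$, which gives
\[
\nat(F\Om,G)\simeq\nat(F\Om\circ\oplus,M)^{h\Sigma_k}.
\]
As $M$ is multilinear, we may replace $F\Om\circ\oplus$ by its multilinearized cross-effect $\partial_k(F\Om)$.
\end{proof}

\subsection{Right comodules and divided power right modules}\label{sec:comodules}
A \textit{stratification} of a presentable stable category $\cX$ is a list of localizing subcategories $\cX_1,\dots,\cX_n$ which together generate $\cX$, such that $\cX(x,y)\simeq\ast$ for $x\in\cX_k$, $y\in\cX_j$ and $j<k$. Every object $x$ then has a functorial finite tower with layers $D_kx\in\cX_k$, and each $D_k$ preserves colimits. Indeed, such a tower is unique and functorial when it exists, so the objects admitting one form a localizing subcategory, and this contains every $\cX_k$.

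\begin{lem}\label{lem:comonadic}
For any stratification, $U=(D_1,\dots,D_n):\cX\to\prod_k\cX_k$ is comonadic.
\end{lem}
\begin{proof}
The functor $U$ is a conservative left adjoint. Let $x^\bullet$ be a cosimplicial object such that $Ux^\bullet$ is split. Each $D_kx^\bullet$ is then a split cosimplicial object of $\cX$, so $U$ preserves its totalization. Since $U$ is exact and $x^\bullet$ is a finite extension of the $D_kx^\bullet$, it preserves the totalization of $x^\bullet$. Now apply the dual of \cite[Theorem 4.7.3.5]{HA}.
\end{proof}

The homogeneous functors stratify $\Poly_n$. In this case the lemma is the theorem of Arone--Ching \cite{AC15} that $\partial_{\le n}:\Poly_n\to\SymSeq^{\le n}$ is comonadic. We write $\Theta$ for the right adjoint of this functor.

We recall the operadic notions from \cite[\S2]{Malin}. The envelope of an operad $Q$ in $L\s$ is an enriched category with
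\[
\Env(Q)(k,j)\simeq\bigvee_{k\twoheadrightarrow j}Q(k_1)\wedge\dots\wedge Q(k_j).
\]
Right $Q$-modules are contravariant enriched functors on it, and right $Q$-comodules are covariant ones. Let $h_k=\Env(Q)(k,-)$. Induction and restriction along $Q\to1$ form an adjunction $(\Indecom,\Triv)$ between comodules and symmetric sequences.

Suppose $Q$ is levelwise dualizable. Its Koszul dual $K(Q)$ satisfies $K(K(Q))\simeq Q$, and $\Env(K(Q))^\op$ is the full subcategory of $\RMod_Q$ on the trivial modules $L\Sigma^\infty_+\Sigma_k$. By definition, $\RMod^\pd_{K(Q)}$ is the category of coalgebras over $\Indecom\circ\Triv$.

\begin{cor}\label{cor:comodules}
For every operad $Q$ in $L\s$, the functor $\Indecom$ is comonadic on $\RComod^{\le n}_Q$. If $Q$ is levelwise dualizable, there is thus a degree preserving equivalence
\[
\RComod_Q^{\le n}\simeq\RMod^{\le n,\pd}_{K(Q)}.
\]
\end{cor}
\begin{proof}
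Let $\cX_k\simeq L\s^{B\Sigma_k}$ consist of the comodules freely generated in arity $k$. These vanish above arity $k$, so the $\cX_k$ form a stratification. The arity $k$ part of $\Indecom$ is exact, is the identity on $\cX_k$, and vanishes on the other $\cX_j$. Hence it is $D_k$, and Lemma \ref{lem:comonadic} applies.
\end{proof}

For the commutative operad, see \cite{AC16,Arone}. For a general pair $(C,D)$, the elementary functors take the place of the envelope.

\begin{definition}
Let $\RComod^{\le n}=\mathsf{Ind}(\cE_n)$, the category of spectral presheaves on the elementary functors of degree at most $n$. Let
\[
\textstyle\int:\RComod^{\le n}\to\Poly_n
\]
be the colimit preserving extension of the inclusion of $\cE_n$. Its right adjoint sends $F$ to its \textit{comodule of cross-effects} $E\mapsto\nat(E,F)$. Put $\Indecom=\partial_{\le n}\circ\int$, and let $\Triv$ be its right adjoint. We define $\RMod^{\le n,\pd}$ as the category of coalgebras over $\Indecom\circ\Triv$.
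\end{definition}

\begin{prop}\label{prop:comonadmap}
The comonad $\Indecom\circ\Triv$ preserves colimits, and $\Indecom$ lifts to an equivalence $\RComod^{\le n}\simeq\RMod^{\le n,\pd}$. The functor $\int$ induces a map of comonads $\Indecom\circ\Triv\to\partial_{\le n}\Theta$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generators}(2), $\Indecom$ preserves compact objects, so $\Triv$ preserves colimits. The elementary functors of degree $k$ generate a copy of $\SymSeq_k$ in $\mathsf{Ind}(\cE_n)$. These copies form a stratification whose layers are $\Indecom$, so Lemma \ref{lem:comonadic} gives the equivalence. Finally, $\int$ is a functor between comonadic categories over $\SymSeq^{\le n}$, and such a functor corresponds to a map of comonads.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose $D=\s(C)=L\s$ and $C$ is \textit{differentially dualizable}. This means that $\partial_\ast(\Si\Om)$, or equivalently $\partial_\ast\Id_C$, is levelwise dualizable. Let $Q=\CoEnd(\Si)$. Then $Q$ is levelwise dualizable, $K(Q)\simeq\partial_\ast\Id_C$, and $\Env(Q)^\op$ is the full subcategory on the functors $(\Si)^{\wedge k}$. On this subcategory $\partial_\ast$ is induced by the augmentation of $Q$. See \cite[\S3.1]{Malin} and \cite[Theorem A, Corollary B]{BB26}.

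Compact objects of $L\s$ lie in the thick closure of the unit, so they are dualizable. The elementary functors are therefore $z\wedge(\Si)^{\wedge k}$, where $z=e_1^\vee\wedge\dots\wedge e_k^\vee\wedge d$ runs through a set of compact generators of $L\s$. As $z$ is dualizable, they have the same mapping spectra as the compact generators $z\wedge h_k$ of $\RComod_Q^{\le n}$. Thus $\RComod^{\le n}\simeq\RComod_Q^{\le n}$, and $\RMod^{\le n,\pd}$ is Malin's category $\RMod^{\le n,\pd}_{K(Q)}$.
\end{remark}

\section{Classification of Goodwillie towers}

\subsection{Divided power right module classifications}

\begin{thm}\label{thm:dp}
The following are equivalent:
\begin{enumerate}
\item $(C,D)$ is differentially $1$-semiadditive through degree $n$.
\item There is $\cG\subset C^\omega$ such that $\Si\cG$ generates $\s(C)$ and $\partial_kY_{c,d}$ is compact for all $k\le n$, $c\in\cG$ and $d\in D^\omega$.
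\item For all $k\le n$, the inclusion $\Poly_k\subset\Poly_n$ preserves compact objects.
\item The comodule of cross-effects gives an equivalence $\Poly_n\simeq\RComod^{\le n}$.
\item $\partial_{\le n}$ lifts to an equivalence $\Poly_n\simeq\RMod^{\le n,\pd}$.
\item $\partial_{\le n}$ lifts to an equivalence between $\Poly_n$ and the coalgebras over a colimit preserving comonad on $\SymSeq^{\le n}$.
\end{enumerate}
\end{thm}
\begin{proof}\noindent
\begin{itemize}
\item $(1)\implies(2)$: Take $\cG=C^\omega$.

\item $(2)\implies(1)$: Let $\mathcal W$ be the class of $W:C\to\s$ such that $P_n(W\wedge d)\in\cE_n$ for all $d\in D^\omega$. It is closed under finite sums. By Lemma \ref{lem:generators}(2), it contains $\Sigma^\infty R_c$ for $c\in\cG$.

We claim that $\mathcal W$ is closed under smash products. Let $W,W'\in\mathcal W$. By Lemma \ref{lem:smash}, $P_n(W\wedge W'\wedge d)$ lies in the thick closure of the functors $P_n(W\wedge E\wedge d')$, where $d'\in D^\omega$ and $E$ is a smash product of functors $\s(C)(e,\Si-)$. By the same lemma,
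\[
P_n(W\wedge E\wedge d')\simeq P_n(E\wedge P_n(W\wedge d')).
\]
This lies in the thick closure of the $P_n(E\wedge E')$ with $E'$ elementary. Each $E\wedge E'$ is elementary, so $P_n(E\wedge E')$ is elementary or zero. The claim follows.

For $c=c_1\vee\dots\vee c_m$ with $c_i\in\cG$, the functor $\Sigma^\infty R_c\simeq\Sigma^\infty\prod_iR_{c_i}$ is a finite sum of smash products of the $\Sigma^\infty R_{c_i}$. So it belongs to $\mathcal W$. By Lemma \ref{lem:generators}(3), $\cE_n$ contains a set of compact generators of $\Poly_n$, and hence every compact object. In particular it contains every $P_nY_{c,d}$, which is (1).

\item $(1)\implies(3)$: Let $k\le n$ and $Y=Y_{c,d}$. The functor $P_kY$ is compact in $\Poly_k$, and so is $D_kY$ by \eqref{eq:top}. Hence so is the cofiber $P_{k-1}Y$. These cofibers are compact generators of $\Poly_{k-1}$, so $\Poly_{k-1}\subset\Poly_k$ preserves compact objects.

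\item $(3)\implies(4)$: By Lemma \ref{lem:generators}(1), the elementary functors of degree at most $n$ are now compact generators of $\Poly_n$. So $\int$ is an equivalence, and so is its right adjoint.

\item $(4)\implies(5)\implies(6)$: Both follow from Proposition \ref{prop:comonadmap}.

\item $(6)\implies(1)$: The comonad must be $\partial_{\le n}\Theta$. Since $\partial_{\le n}$ is conservative and preserves colimits, $\Theta$ preserves colimits. Therefore $\partial_{\le n}$ preserves compact objects, and we apply it to $P_nY_{c,d}$.\qedhere
\end{itemize}
\end{proof}

\begin{cor}
Suppose there is a degree preserving equivalence $\Poly_n\simeq\RMod_O^{\le n,\pd}$, where $O$ is a levelwise dualizable operad in some $L\s$. Then $(C,D)$ is differentially $1$-semiadditive through degree $n$.
\end{cor}
\begin{proof}
By Corollary \ref{cor:comodules}, we may replace the right side by $\RComod^{\le n}_{K(O)}$. Its $k$-truncated objects are generated by the $z\wedge h_j$ with $z$ compact and $j\le k$. These are compact in the whole category, so Theorem \ref{thm:dp}(3) holds.
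\end{proof}

\begin{ex}
Let $C=\mathsf{Fun}(I,\T)$ for a small category $I$, and let $c_i$ corepresent evaluation at $i$. Each $Y_{c_i,d}$ is elementary of degree $1$. By condition (2), the pair $(C,D)$ is differentially $1$-semiadditive for every $D$.
\end{ex}

We now compare with Malin's definition, and show that his standing hypothesis is a consequence of ours.

\begin{prop}\label{prop:dualizable}
Let $D=\s(C)=L\s$. Then $C$ is differentially $1$-semiadditive through degree $n$ if and only if, for all $c\in C^\omega$ and $k\le n$, the object $N=\partial_kL\Sigma^\infty R_c$ is dualizable and $(N^\vee\wedge X)^{t\Sigma_k}\simeq\ast$ for all $X\in L\s^{B\Sigma_k}$. In that case $\partial_k(\Si\Om)$ is dualizable for $k\le n$.
\end{prop}
\begin{proof}
Let $G$ be a finite group and $N\in L\s^{BG}$. The objects $N\wedge d$ are compact for all $d\in L\s^\omega$ exactly when the functor
\[
\Phi:L\s^{BG}\to L\s,\qquad X\mapsto L\s(N,X)^{hG}
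\]
preserves colimits. Suppose it does. Restricting to induced objects shows that $L\s(N,-)$ preserves colimits on $L\s$. Since the unit generates $L\s$, this makes $N$ dualizable. The norm $(N^\vee\wedge X)_{hG}\to\Phi(X)$ is then a map of colimit preserving functors. It is an equivalence on induced objects, and so on all objects. Conversely, if $N$ is dualizable and this norm is an equivalence, then $\Phi$ preserves colimits. This proves the first claim.

For the second, let $d\in L\s^\omega$. The functor $d\wedge\Si$ has compact derivative, so it is compact in $\Poly_n$ by \eqref{eq:top} and Theorem \ref{thm:dp}(3). Lemma \ref{lem:cohomogeneous}, with $M$ coinduced from $Z\in L\s$, gives
\[
\nat(d\wedge\Si,\,Z\wedge(\Si)^{\wedge k})\simeq L\s(d\wedge\partial_k(\Si\Om),Z).
\]
So $d\wedge\partial_k(\Si\Om)$ is compact for every compact $d$. The first paragraph with $G$ trivial shows that $\partial_k(\Si\Om)$ is dualizable.
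\end{proof}

\subsection{Right module classifications}
We use the chain rule of Blans--Blom \cite[Theorem 4.4.7]{BB24}. For any $C$, it makes $\partial_\ast\Id_C$ an operad, in the sense of an algebra in symmetric sequences of functors on $\s(C)$. The derivatives of a functor form a bimodule over the operads of its target and source. For $G:C'\to C$ and $F:C\to C''$ there is a natural equivalence
\[
\partial_\ast(FG)\simeq\partial_\ast F\circ_{\partial_\ast\Id_C}\partial_\ast G.
\]
Operads in the next theorem are meant in this generality.

\begin{thm}\label{thm:rmod}
The following are equivalent:
\begin{enumerate}
\item $(C,D)$ is infinitesimally $1$-semiadditive through degree $n$.
\item For all $k\le n$, the functor $P_k:\Poly_n\to\Poly_k$ preserves limits.
\item $\partial_\ast:\Poly_n\to\RMod^{\le n}_{\partial_\ast\Id_C}$ is an equivalence.
\item There is a degree preserving equivalence $\Poly_n\simeq\RMod_O^{\le n}$ for some operad $O$.
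\end{enumerate}
\end{thm}
\begin{proof}\noindent
\begin{itemize}
\item $(1)\implies(3)$: Put $O=\partial_\ast\Id_C$. The functor in (3) preserves colimits; let $\Psi$ be its right adjoint. The left adjoint of the trivial module functor is $-\circ_O1$, and the chain rule gives $\partial_\ast F\circ_O1\simeq\partial_\ast(F\Om)$. For $k\le n$, $M\in\SymSeq_k$ and $F\in\Poly_n$, Lemma \ref{lem:cohomogeneous} now gives
\[
\nat(F,\Psi\Triv M)\simeq\SymSeq_k(\partial_k(F\Om),M)\simeq\nat(F,\widehat H(M)).
\]
Thus $\Psi\Triv M\simeq\widehat H(M)$, which is $k$-homogeneous by (1). So the adjunction restricts to one between $k$-homogeneous functors and modules concentrated in arity $k$. There the left adjoint is an equivalence, so the counit is invertible. Every object of $\RMod_O^{\le n}$ is a finite extension of such modules, so the counit is always invertible. Since $\partial_\ast$ is conservative on $\Poly_n$, the unit is invertible too.

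\item $(3)\implies(4)$: This is clear.

\item $(4)\implies(2)$: The equivalence identifies $P_k$ with the left adjoint to $\RMod_O^{\le k}\subset\RMod_O^{\le n}$. This is truncation, which preserves limits.

\item $(2)\implies(1)$: The $k$-homogeneous functors are the kernel of $P_{k-1}$ on $\Poly_k$, so they are closed under limits. The functor $F(c)=M(\Si c,\dots,\Si c)$ is $k$-homogeneous, hence so is $\widehat H(M)=F^{h\Sigma_k}$. The $k$th cross-effect of $F$ is an induced $\Sigma_k$-object. So the norm $H(M)\to\widehat H(M)$ is an equivalence on $k$th cross-effects, and therefore an equivalence.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:primes}
Let $D=\s(C)=L\s$. Then $C$ is infinitesimally $1$-semiadditive through degree $n$ if and only if $(-)^{tC_p}$ vanishes on $L\s^{BC_p}$ for all primes $p\le n$.
\end{prop}
\begin{proof}
The functor $(-)^{tG}$ vanishes exactly when $(-)^{hG}$ preserves colimits. This property is closed under group extensions, so it passes from $C_p$ to all $p$-groups. The indices of the Sylow subgroups of $\Sigma_k$ have no common factor, so by transfer every $\Sigma_k$-object is a retract of a finite sum of objects induced from them. This proves sufficiency.

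Conversely, let $p\le n$ and $A\in L\s^{BC_p}$, and put $t(X)=(A\wedge X^{\wedge p})^{tC_p}$. Inducing $A$ up to $\Sigma_p$ shows that $t(\Si c)\simeq\ast$ for $c\in C^\omega$. The functor $t$ is reduced and $p$-excisive. Its second cross-effect vanishes, because the mixed terms of $(X\vee X')^{\wedge p}$ are induced. Hence $t$ is exact.

Exact functors from the thick closure of $L\bb S$ to $L\s$ correspond to $L\bb S$-modules in $L\s$, that is, to objects of $L\s$. So $t(X)\simeq X\wedge A^{tC_p}$ on this thick closure, which contains every $\Si c$. These objects generate $L\s$, so $A^{tC_p}\simeq\ast$.
\end{proof}

This proposition does not extend to other stabilizations.

\begin{prop}\label{prop:example}
There is an $E_1$-ring $R$ such that $R^{tC_2}\not\simeq\ast$ for the trivial action, while $\Mod_R$ is infinitesimally $1$-semiadditive through degree $2$. In particular, every finitary quadratic endofunctor of $\Mod_R$ is the sum of its layers.
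\end{prop}
\begin{proof}
Let $E$ be the Morava $E$-theory of height $2$ at the prime $2$ attached to the curve $y^2+axy+y=x^3$. We use Rezk's calculation \cite{Rezk}. The ring $\pi_0E$ is $\bb Z_2[[a]]$, where $a$ is a unit multiple of $v_1$ modulo $2$. For a suitable Euler class $\delta\in E^0BC_2$, the following hold modulo transfers, where $P$ is the total square:
\begin{equation}\label{eq:rezk}
\delta^3-a\delta-2=0,\qquad P(a)=a^2+3\delta-a\delta^2.
\end{equation}
The first relation presents $E^0BC_2/(\text{transfers})$ over $\pi_0E$, and inverting $\delta$ gives $\pi_0E^{tC_2}$. Let $R=E/a$, with any $E_1$-algebra structure over $E$; one exists by \cite{Angeltveit}. Then $\pi_0R^{tC_2}=\bb Q_2[\delta]/(\delta^3-2)$ is nonzero.

Let $M\in\SymSeq_2$. The functor $X\mapsto M(X,X)^{tC_2}$ is exact, so it suffices to show that it vanishes at $X=R$. The Borel spectrum $M(R,R)$ is a module over $B=R\wedge R\wedge R^\op$, where $C_2$ swaps the first two factors. We show that $B^{tC_2}\simeq\ast$.

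Put $\widehat B=L_{K(2)}B$. Both $B$ and $\widehat B$ are $E(2)$-local $R$-modules. They are $K(1)$-acyclic, since $v_1$ is both invertible and zero in $\pi_\ast(K(1)\wedge R)$. So the fiber of $B\to\widehat B$ is rational, and $B^{tC_2}\simeq\widehat B^{tC_2}$.

Let $A=L_{K(2)}(E\wedge E)$, an $E$-algebra through the right unit $\eta_R$. Let
\[
\Lambda=L_{K(2)}(A\wedge_EA)\simeq L_{K(2)}(E\wedge E\wedge E),
\]
with the swap action. There is an equivariant ring map $\Lambda\to\widehat B$. The external square $P:\pi_0A\to\pi_0\Lambda^{hC_2}$ is multiplicative, and becomes a ring map in $\pi_0\Lambda^{tC_2}$. On the image of $\eta_R$ it is the total square of $E$.

The kernel of $\pi_0\Lambda^{tC_2}\to\pi_0\widehat B^{tC_2}$ contains the element $a$ from the third factor. It also contains $P(\eta_La)$, which is the external square of $a$ in the first two factors. Since $v_1$ is invariant modulo $2$, we have $\eta_La=u\,\eta_Ra+2b$ for some $u,b\in\pi_0A$ with $u$ a unit. By \eqref{eq:rezk}, in $\pi_0\Lambda^{tC_2}/(a)$ we get
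\[
P(\eta_La)=3\delta P(u)+\delta^3P(b)=\delta\,\big(3P(u)+\delta^2P(b)\big).
\]
The element in parentheses comes from $\pi_0\Lambda^{hC_2}$. It is a unit there, because its underlying class in $\pi_0\Lambda$ is the unit $3(u\otimes u)$. The class $\delta$ is invertible in the Tate construction. So the kernel contains $1$, and $\widehat B^{tC_2}\simeq\ast$.

The last claim is Theorem \ref{thm:rmod}(3), since a stable category has the trivial operad.
\end{proof}

The example was suggested by the Lubin--Katz theory of canonical subgroups: dividing the curve with $a=0$ by a subgroup of order $2$ changes the valuation of its Hasse invariant. Dividing by all of the $2$-torsion returns the same curve, so we do not expect the vanishing to persist in degree $4$.

\begin{question}
If $C$ is infinitesimally $1$-semiadditive in all degrees, must $\s(C)$ be $1$-semiadditive?
\end{question}

\subsection{Classifications which ignore the derivatives}\label{sec:bare}
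From now on $D=\s$ and $\s(C)\simeq\s$. The category $\s(C)$ is the Ind-completion of the colimit of $C^\omega\xrightarrow{\Sigma}C^\omega\xrightarrow{\Sigma}\cdots$ \cite[\S C.1.1]{SAG}. This colimit is idempotent complete \cite[Corollary 4.4.5.21]{HTT}, so it is $\s(C)^\omega$. Hence some $c_0\in C^\omega$ stabilizes to a sphere. We shift the identification with $\s$ so that $\Si c_0\simeq\bb S$, and put
\[
N=\partial_\ast\Sigma^\infty R_{c_0}.
\]
By Theorem \ref{thm:dp}(2), $C$ is differentially $1$-semiadditive through degree $n$ exactly when $N(k)\in\s^{B\Sigma_k}$ is compact for all $k\le n$.

\begin{lem}\label{lem:young}
Let $X\in\s^{B\Sigma_k}$. If $X_{h\Sigma_\lambda}$ is a finite spectrum for every Young subgroup $\Sigma_\lambda$, then $X$ is compact.
\end{lem}
\begin{proof}
Put $G=\Sigma_k$. The trivial group is a Young subgroup, so $X$ is a finite spectrum. It is therefore an almost perfect $\bb S[G]$-module \cite[Proposition 7.2.4.17]{HA}. By \cite[Proposition 7.2.4.23]{HA}, it is compact once it has finite Tor-amplitude. So we need an integer $b$ such that
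\[
T_i(V):=\pi_i(V\wedge_{\bb S[G]}X)=0
\]
for all $i>b$ and all discrete right $\bb Z[G]$-modules $V$.

Call $V$ \textit{good} if $T_i(V)=0$ for large $i$. If two terms of a short exact sequence are good, so is the third. The permutation module $M^\lambda=\bb F_p[\Sigma_\lambda\backslash G]$ is good, since $T_\ast(M^\lambda)=H_\ast(X_{h\Sigma_\lambda};\bb F_p)$. The simple $\bb F_p[G]$-modules $D^\lambda$ are indexed by the $p$-regular partitions. For such $\lambda$, the module $M^\lambda$ has $D^\lambda$ as a composition factor exactly once, and its other factors $D^\nu$ have $\nu$ strictly dominating $\lambda$ \cite[Theorems 11.5, 12.1]{James}. By downward induction on the dominance order, every $D^\lambda$ is good.

For $p>k$ the simple modules are summands of $\bb F_p[G]$, so their vanishing range does not depend on $p$. Only finitely many simple modules remain. Hence one integer $b$ works for all simple modules at all primes, and so for all finite $V$.

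If $V$ is finitely generated and torsion free, then $T_i(V)$ is finitely generated and $T_i(V)/p$ embeds in $T_i(V/p)$ for every $p$. So $T_i(V)=0$ for $i>b$. The general case follows by extensions and filtered colimits.
\end{proof}

The next lemma is a form of bar-cobar duality for modules; compare \cite[Theorem 14.17]{Heuts}. The equivalence it provides need not preserve degree.

\begin{lem}\label{lem:koszul}
For a levelwise finite operad $O$ in $\s$, there is an equivalence of categories $\RMod_O^{\le n,\pd}\simeq\RMod_O^{\le n}$.
\end{lem}
\begin{proof}
Put $Q=K(O)$. By Corollary \ref{cor:comodules}, the left side is $\RComod_Q^{\le n}$, which has compact generators $h_1,\dots,h_n$. Let $S_k$ be the trivial comodule on $\Sigma^\infty_+\Sigma_k$ in arity $k$.

For $j<k$, the $\Sigma_j$-spectrum $h_k(j)$ is induced from a finite spectrum, because $\Sigma_j$ acts freely on the surjections $k\twoheadrightarrow j$. Filtering by arity shows that the fiber of $h_k\to S_k$ lies in the thick closure of $S_1,\dots,S_{k-1}$. By induction, $S_1,\dots,S_n$ are also compact generators.

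Levelwise Spanier--Whitehead duality identifies the full subcategory on the $S_k$ with the opposite of the full subcategory on the corresponding trivial right $Q$-modules. This opposite is the part of $\Env(K(Q))\simeq\Env(O)$ in arities at most $n$. By Morita theory \cite{SS}, $\RComod_Q^{\le n}$ is the category of presheaves on it, which is $\RMod_O^{\le n}$.
\end{proof}

\begin{thm}\label{thm:bare}
The following are equivalent:
\begin{enumerate}
\item $C$ is differentially $1$-semiadditive.
\item Each $\Poly_n$ is equivalent to $\RMod_O^{\le n,\pd}$ for a levelwise finite operad $O$.
\item Each $\Poly_n$ is equivalent to $\RMod_O^{\le n}$ for a levelwise finite operad $O$.
\item Each $\Poly_n$ is proper.
\item The spectrum $(P_n\Sigma^\infty R_c)(c')$ is finite for all $n$ and all $c,c'\in C^\omega$.
\end{enumerate}
In (2) and (3) the operad may depend on $n$, and the equivalences are not assumed to preserve any structure. When these conditions hold, one may take $O=\partial_\ast\Id_C$.
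\end{thm}
\begin{proof}\noindent
\begin{itemize}
\item $(1)\implies(2)$: By Proposition \ref{prop:dualizable}, $C$ is differentially dualizable. Apply Theorem \ref{thm:dp}(5) and Remark \ref{rem:compare}.
\item $(2)\implies(3)$: This is Lemma \ref{lem:koszul}.
\item $(3)\implies(4)$: The truncated representable presheaves are compact generators of $\RMod_O^{\le n}$. Their mapping spectra are the finite spectra $\Env(O)(k,j)$.
\item $(4)\implies(5)$: The spectrum in question is $\nat(P_n\Sigma^\infty R_{c'},P_n\Sigma^\infty R_c)$.
\item $(5)\implies(1)$: Let $c'$ be the wedge of $k$ copies of $c_0$. Taking the fiber of $P_k\to P_{k-1}$ shows that
\[
(D_k\Sigma^\infty R_{c_0})(c')\simeq\bigvee_{\substack{k_1+\dots+k_k=k\\ k_i\ge0}}N(k)_{h(\Sigma_{k_1}\times\dots\times\Sigma_{k_k})}
\]
is finite. By Lemma \ref{lem:young}, $N(k)$ is compact.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
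Pointed spaces satisfy (3) with $O=\lie$, although $\s$ is not $1$-semiadditive. So the words ``degree preserving'' cannot be removed from Theorem \ref{thm:rmod}(4).
\end{remark}

\section{The operads of differentially $1$-semiadditive categories}

We keep the assumptions and notation of Section \ref{sec:bare}. The object $c_0$ lets us compare $C$ with pointed spaces.

\subsection{Algebras in pointed spaces}
Consider the adjunction $(-\wedge c_0,R_{c_0})$ between $\T$ and $C$, and let $T$ be its monad. The left adjoint preserves colimits, and the right adjoint preserves limits and filtered colimits. Both induce the identity of $\s$ on stabilizations. So composing with either one leaves derivatives unchanged, and
\begin{equation}\label{eq:monad}
\partial_\ast T\simeq\partial_\ast\Id_C,\qquad\partial_\ast(\Sigma^\infty T)\simeq N.
\end{equation}
Call a reduced finitary monad on $\T$ \textit{tangent to the identity} if its unit is a $P_1$-equivalence. The monad above has this property. By a \textit{polynomial equivalence} we mean an equivalence between categories of polynomial functors to $\s$ which preserves degrees and smash products.

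\begin{thm}\label{thm:monads}\
\begin{enumerate}
\item If $T$ is tangent to the identity, then $\Alg_T(\T)$ is pointed and compactly generated, with stabilization $\s$. It is differentially $1$-semiadditive through degree $n$ if and only if $\partial_k(\Sigma^\infty T)$ is compact for all $k\le n$.
\item Every $C$ with $\s(C)\simeq\s$ is polynomially equivalent to $\Alg_T(\T)$, where $T=R_{c_0}(-\wedge c_0)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The category is pointed because $T(\ast)\simeq\ast$. The forgetful functor is finitary and conservative, so the free algebras on finite complexes are compact generators. Let $c_T$ be the free algebra on $S^0$. It corepresents the forgetful functor, so $\Sigma^\infty c_T$ is a compact generator of the stabilization. For every $j\ge0$,
\[
\Map(\Sigma^\infty c_T,\Sigma^j\Sigma^\infty c_T)\simeq\operatorname*{colim}_m\Omega^mT(S^{m+j})\simeq\Omega^\infty\Sigma^\infty S^j.
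\]
So its endomorphism ring is $\bb S$, and the stabilization is $\s$ by \cite{SS}. We may take $c_0=c_T$, and the last claim follows from \eqref{eq:monad}.

(2) The functor $R_{c_0}$ lifts to a finitary functor $C\to\Alg_T(\T)$. Its left adjoint $\Phi$ preserves compact objects and sends the free algebra on $X$ to $X\wedge c_0$. Restriction $\Phi^\ast$ preserves colimits and smash products, and commutes with $P_n$.

Let $w$ be a wedge of $m$ copies of $c_T$. On free algebras, the map $\Sigma^\infty R_w\to\Phi^\ast\Sigma^\infty R_{\Phi w}$ is the identity of $\Sigma^\infty(T^{\times m})$. It is therefore an equivalence on derivatives, and so on each $P_n$. Thus $\Phi^\ast$ sends the compact generators $P_n\Sigma^\infty R_{\Phi w}$ of Lemma \ref{lem:generators}(3) to the compact generators $P_n\Sigma^\infty R_w$. By the Yoneda lemma it is fully faithful on them, so it is an equivalence on $\Poly_n$.
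\end{proof}

\begin{ex}\label{ex:operads}
Let $Q$ be a reduced operad in $(\T,\wedge)$. Its monad $T(X)=\bigvee_kQ(k)\wedge_{h\Sigma_k}X^{\wedge k}$ is tangent to the identity, and $\partial_k(\Sigma^\infty T)\simeq\Sigma^\infty Q(k)$. So $\Alg_Q(\T)$ is differentially $1$-semiadditive through degree $n$ exactly when $\Sigma^\infty Q(k)$ is compact in $\s^{B\Sigma_k}$ for $k\le n$. This holds in all degrees for the nonunital little disks operads $(E_d)_+$ with $d<\infty$.

Any sequence of pointed $\Sigma_k$-spaces with $Q(1)=S^0$ becomes an operad if all composites not forced by the unit are sent to the basepoint. For $n\ge1$, take $Q(n+1)=S^0$ with the trivial action, and $Q(k)=\ast$ in the other arities $k\ge2$. The resulting category is differentially $1$-semiadditive through degree $n$ and no further.
\end{ex}

\subsection{Characters}
Let $A$ be a levelwise finite symmetric sequence. For $\sigma\in\Sigma_n$, let $\chi_A(\sigma)$ be the Lefschetz number of $\sigma$ on $H_\ast(A(n);\bb Q)$. The cycle index of $A$ is
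\[
Z_A=\sum_{n\ge1}\frac1{n!}\sum_{\sigma\in\Sigma_n}\chi_A(\sigma)\,p_\sigma\in\bb Q[[p_1,p_2,\dots]],
\]
where $p_\sigma$ has one factor $p_r$ for each $r$-cycle of $\sigma$. It is additive in cofiber sequences and takes composition products to plethysms \cite[\S7]{GK}. For $\lie=\partial_\ast\Id_{\T}$, whose terms are dual to the partition complexes, Stanley's character formula \cite{Stanley} reads
\[
Z_\lie=\sum_{r\ge1}\frac{\mu(r)}r\log(1+p_r).
\]

\begin{thm}\label{thm:characters}
Let $C$ be differentially $1$-semiadditive, with any identification $\s(C)\simeq\s$. Put $O=\partial_\ast\Id_C$, let $a_n$ be the Euler characteristic of $O(n)$, and let $f(x)=\sum_na_nx^n/n!$. Then:
\begin{enumerate}
\item $\exp f(x)\in1+x+x^2\,\bb Z[[x]]$.
\item If $\sigma$ consists of $m$ cycles of length $r$, then $\chi_O(\sigma)=\mu(r)r^{m-1}a_m$. If $\sigma$ has cycles of different lengths, then $\chi_O(\sigma)=0$.
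\end{enumerate}
Conversely, every element of $1+x+x^2\,\bb Z[[x]]$ is $\exp f$ for some such $C$.
\end{thm}
\begin{proof}
Two identifications with $\s$ differ by a shift. Shifting once smashes $O(n)$ with the reduced regular permutation sphere or its dual. This multiplies $\chi_O(\sigma)$ by $(-1)^{m-1}$, where $m$ is the number of cycles of $\sigma$, and replaces $f(x)$ by $-f(-x)$. Both claims are invariant under this change, so we may assume $\Si c_0\simeq\bb S$.

By \eqref{eq:monad}, $O\simeq\partial_\ast T$ is a left $\lie$-module, and the chain rule gives $N\simeq1\circ_\lie O$. Filter the first factor of $O\simeq\lie\circ_\lie O$ by arity. The $k$th quotient is $\lie(k)\circ N$. So $O$ has a filtration, finite in each arity, with associated graded $\lie\circ N$. Hence $O$ is levelwise finite and $Z_O=Z_\lie\circ Z_N$.

Since $N(n)$ is compact, its integral chains form a perfect complex over $\bb Z[\Sigma_n]$. By Swan's theorem \cite{Swan}, a finitely generated projective $\bb Z[\Sigma_n]$-module is rationally free. So the character of $N(n)$ is an integer multiple $m_n$ of the regular character, and $m_1=1$. Thus $Z_N=g(p_1)$ for $g(x)=\sum_nm_nx^n$, and
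\[
Z_O=\sum_{r\ge1}\frac{\mu(r)}r\log(1+g(p_r)).
\]
Setting $p_1=x$ and the other variables to zero gives $f=\log(1+g)$, which is (1). No monomial in two different variables occurs in $Z_O$. The coefficient of $p_r^m$ is $\mu(r)a_m/(r\cdot m!)$, and by definition it equals $\chi_O(\sigma)/(r^m\,m!)$ for $\sigma$ of that cycle type. This gives (2).

For the converse, let integers $m_n$ be given for $n\ge2$. Choose finite pointed complexes $A_n$ with reduced Euler characteristics $m_n$. Put $Q(n)=(\Sigma_n)_+\wedge A_n$, with the trivial composites of Example \ref{ex:operads}. Then $\Alg_Q(\T)$ is differentially $1$-semiadditive and has $g(x)=x+\sum_{n\ge2}m_nx^n$.
\end{proof}

Condition (1) says that $f$ is the logarithm of a formal group law over $\bb Z$ which is strictly isomorphic to the multiplicative one. Pointed spaces give the multiplicative law itself.

\begin{cor}
Uncountably many operads, distinct even up to suspension, occur as $\partial_\ast\Id_C$ for differentially $1$-semiadditive $C$ with stabilization $\s$. For each such operad $O$, the Euler characteristic of $O(n)$ is divisible by $(n-1)!$, and $O(n)$ is rationally nontrivial for every squarefree $n$. No bounded operad occurs, and neither does $\Sigma^\infty_+E_d$ for $1\le d\le\infty$.
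\end{cor}
\begin{proof}
There are uncountably many series $f$, and suspension identifies them at most in pairs. The divisibility holds because $f'=g'/(1+g)$ has integer coefficients. An $n$-cycle has Lefschetz number $\mu(n)$, which gives the nontriviality and excludes bounded operads. In particular, the transposition has Lefschetz number $-1$ on $O(2)$. On $\Sigma^\infty_+E_d(2)$ it has Lefschetz number $0$ for $d<\infty$ and $1$ for $d=\infty$.
\end{proof}

\begin{question}
Is there a condition on the operad structure of $O$ alone which is equivalent to $O\simeq\partial_\ast\Id_C$ for a differentially $1$-semiadditive $C$?
\end{question}

\end{document}
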